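# Closed minimal surfaces in the closed 3-manifolds modelled on S² × ℝ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manzano, Plehnert and Torralbo showed that a closed surface embeds minimally in $S^2\times S^1(r)$ if and only if its Euler characteristic is even. We treat all closed Riemannian quotients of $S^2\times\mathbb R$. The same criterion holds in every sphere bundle, orientable or not. In $\mathbb{RP}^3\#\mathbb{RP}^3$, every closed surface except the torus embeds minimally. In each $\mathbb{RP}^2$-bundle we decide all but finitely many types, and the answer depends on the length of the base circle. We also show that the parity obstruction in $S^2\times S^1(r)$ fails for immersions.

## 1. Results

Let $S^2\subset\mathbb R^3$ be the unit sphere, and write points of $S^2\times\mathbb R$ as $(p,t)=(x,y,z,t)$. Let $R_\alpha$ be the rotation by $\alpha$ about the $z$-axis, and let $\mu$ be the reflection $z\mapsto -z$. Put
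$$[A,T](p,t)=(Ap,t+T),\qquad \iota_c(p,t)=(-p,2c-t),$$
and write $A$ for $[A,0]$. Every closed Riemannian manifold locally isometric to $S^2\times\mathbb R$ is one of the following, with $T>0$ (see [Sc]).

- $B(A,T)=(S^2\times\mathbb R)/\langle[A,T]\rangle$, where $A=R_\alpha$ or $\mu R_\alpha$. This is a sphere bundle over a circle, non-orientable if $\det A=-1$.
- $C(T)=(S^2\times\mathbb R)/\langle\iota_0,\iota_T\rangle$, which is diffeomorphic to $\mathbb{RP}^3\#\mathbb{RP}^3$.
- $P(A,T)=(S^2\times\mathbb R)/\langle -I,[A,T]\rangle$, where $A=R_\alpha$. This is an $\mathbb{RP}^2$-bundle.

Closed surfaces are assumed connected, and $N_k$ is the non-orientable one with $\chi=2-k$.

**Previous results.** Manzano, Plehnert and Torralbo [MPT] proved that a closed surface embeds minimally in $S^2\times S^1(r)=B(I,2\pi r)$ exactly when $\chi$ is even. The existence part uses surfaces of Rosenberg [R] and of Hoffman, Traizet and White [HTW].

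The surfaces of [HTW] give more, as recalled in Section 2. They realize all types with even $\chi\le0$ in $P(A,T)$ and in the orientable $B(A,T)$. In the non-orientable $B(A,T)$ they realize the types with $4\mid\chi$. I regard these cases as known. I know of no classification in the other quotients.

**Theorem A.** *Let $\Sigma$ be a closed surface. For all $A$ and $T$:*

**(a)** *$\Sigma$ embeds minimally in $B(A,T)$ if and only if $\chi(\Sigma)$ is even.*

**(b)** *$\Sigma$ embeds minimally in $C(T)$ if and only if it is not a torus.*

**(c)** *The projective plane and all surfaces with even $\chi\le0$ embed minimally in $P(A,T)$, and the sphere does not. If $\chi(\Sigma)=-k$ with $k\geq1$ odd, then $\Sigma$ does not embed minimally when $k<T/\pi$, and it does when $k>\sqrt{T^2+\pi^2/8}$.*

**Theorem B.** *For every $r>0$, every closed surface other than $\mathbb{RP}^2$ and $N_3$ admits a minimal immersion in $S^2\times S^1(r)$. If $r\le 2/5$, so does $N_3$, and $\mathbb{RP}^2$ is the only exception.*

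The new statements are (a) for $\det A=-1$, part (b), the odd case of (c), and the odd case of Theorem B. The last is an analogue of Lawson's immersion theorem in $S^3$ [L]. The main ingredient in (a) is a new family of surfaces.

**Theorem C.** *For all $\ell>0$ and $\kappa\ge0$, there is a connected properly embedded minimal surface in $S^2\times\mathbb R$ that contains the lines $\{\pm e_3\}\times\mathbb R$, is invariant under $[\mu R_{\kappa\ell},\ell]$, and has an orientable quotient of genus two.*

Two questions remain open: the finitely many odd $k$ between the bounds in (c), and immersions of $N_3$ for $r>2/5$.

The introduction of [MPT] remarks that certain surfaces of Rosenberg descend to odd-genus surfaces in $\mathbb{RP}^2\times S^1(r)$. By (c), this cannot hold for all $r$. The first of those surfaces, $\Sigma_5$ below, is invariant under $\iota_0$ but not under $-I$.

## 2. Preliminaries

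On a minimal surface with unit normal $N$ and $\nu=\langle N,\partial_t\rangle$,
$$\Delta t=0,\qquad |\nabla t|^2=1-\nu^2,\qquad \mathcal Lp=0,\quad\text{where }\mathcal L=\Delta+1+\nu^2.\tag{1}$$
The Jacobi operator is $J=\Delta+|\mathrm{II}|^2+|\nabla t|^2$. We use four standard facts.

**(F1)** Unless a minimal surface is a horizontal slice, the critical points of $t$ are isolated saddles. On a closed quotient their number, with multiplicity, is $-\chi$. In particular, only slices have $\chi>0$.

**(F2)** A connected properly embedded surface in $S^2\times\mathbb R$ separates it into two sides and is orientable. If the surface is minimal and contains a horizontal or vertical geodesic, the half-turn about that geodesic preserves the surface and reverses its orientation.

**(F3)** Near a common point, two distinct minimal surfaces meet in $m\ge1$ curves through the point, and they cross along these curves. Here $m$ is the vanishing order of their difference as graphs.

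**(F4)** Suppose $\Delta+V$ has a solution on a compact connected domain that is positive inside and not identically zero on the boundary. Then the first Dirichlet eigenvalue of $-\Delta-V$ is positive, so the maximum principle holds. To conclude that a solution bounded below is nonnegative, one may disregard finitely many boundary points.

The test-function argument in the next lemma is in the spirit of [MR].

**Lemma 1.** *Let $b>\pi$, and let $S$ be a compact minimal surface, possibly disconnected, that joins the slices $t=0$ and $t=b$ and has its boundary in them.*

1. *If $S$ is two-sided, it is unstable.*
2. *If $S$ is embedded and $t$ has no critical points on it, then $S$ is a single annulus.*

*Proof.* The flux $F=\int_{\{t=c\}}|\nabla t|>0$ is independent of $c$. By the coarea formula, the second variation along $\sin(\pi t/b)N$ is at most $\frac{Fb}{2}(\pi^2/b^2-1)<0$. This proves 1.

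In part 2, $S$ is a union of annuli crossing the slab. Two of them would bound a region homeomorphic to an annulus times an interval, with minimal faces meeting at angles less than $\pi$. The core curves of its top and bottom faces are essential and homotopic in the region. By Meeks–Yau [MY], they bound a least-area annulus there. This annulus avoids the side faces by the maximum principle, and it is unbranched because $t$ has no critical points on it. It is therefore stable, contradicting 1. ∎

A *polygon* is a closed curve of horizontal and vertical geodesic edges meeting at right angles. A *hinge* is a vertex between two horizontal edges. We use Lawson's reflection method [L] in the following form.

**Lemma 2.** *Let $D$ be a disc or an annulus. Let $f:D\to S^2\times\mathbb R$ be continuous, conformal, harmonic and of finite energy, with $t$ nonconstant. Suppose $f|_{\partial D}$ monotonically parametrizes polygons with $v$ vertices in total, of which $v-4\chi(D)$ are hinges. Then half-turns about the edges extend $f$ to an unbranched minimal immersion, with four copies of $D$ at each vertex. The critical points of $t$ are exactly the hinges, and they are simple saddles.*

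*Proof.* Boundary regularity [HH] and Schwarz reflection extend $f$ across the open edges. At a vertex the two half-turns commute, so four copies close up, and the singularity is removable [SU].

Count the zeros of $dt$ with weights $1,\frac12,\frac14$ at interior, edge and vertex points. By Poincaré–Hopf the total is $v/4-\chi(D)$. Each hinge is a zero, so the hinges are the only zeros and they are simple.

A branch point would therefore be a hinge at which $f=\operatorname{Re}(a\xi^2)+O(|\xi|^3)$ in local coordinates, with $\operatorname{Re}a\neq0$. The two edges, which are the real and imaginary half-axes, would then leave in opposite directions. But they are orthogonal. ∎

### Two reflection surfaces

Fix $\ell>0$ and let $\Omega=\{x,y,z\ge0,\ 0\le t\le\ell\}$. Take the geodesic path $e_3e_1e_2$ at height $0$, together with the vertical edges of $\Omega$ over $e_2$ and $e_3$. Close it at height $\ell$ by the arc $e_2e_3$ to obtain a pentagon $\Gamma_5$, or by the path $e_2e_1e_3$ to obtain a hexagon $\Gamma_6$.

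By [MY], each $\Gamma_i$ bounds an embedded minimal disc $D_i$ whose interior lies in the interior of the convex prism $\Omega$. In both cases the half-turns about the edges generate the group
$$\Lambda=\{(\pm x,\pm y,\pm z,\pm t+2j\ell):\ j\in\mathbb Z,\ \text{evenly many minus signs}\}.$$
It permutes simply transitively the prisms on which $xyz\sin(\pi t/\ell)>0$. Two such prisms meet along each edge and four at each vertex. By Lemma 2, $\Sigma_i=\Lambda D_i$ is a connected properly embedded minimal surface. The surface $\Sigma_5$ is due to Rosenberg [R].

### The surfaces of Hoffman, Traizet and White

**Theorem HTW.** *For all $g\ge0$, $\alpha\in\mathbb R$ and $T>0$, there is a connected properly embedded minimal surface containing $\{\pm e_3\}\times\mathbb R$ that is preserved, with its orientation, by $[R_\alpha,T]$. Its quotient has $\chi=-2g$. If $g$ is even, the surface is also $\mu$-invariant.*

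For $g=0$ this is a helicoid. For $g\ge1$ it is the periodic case of [HTW, Theorem 2], with $h=T/2$, extended by Schwarz reflection. The screw motion is a product of half-turns about two horizontal circles on the surface. Its angle is arbitrary because the pitch in that theorem is arbitrary.

Both $R_\pi$ and, for even $g$, $\mu$ fix curves on the surface and reverse its orientation. So, by replacing $\alpha$ with $\alpha+\pi$ if necessary, we can make $[R_\alpha,T]$ either preserve or reverse the orientation. For even $g$ the same holds for $[\mu R_\alpha,T]$. For even $g$ we may also divide by $-I=\mu R_\pi$, which preserves the orientation of the surface and halves $\chi$. This gives all the known cases listed in Section 1.

## 3. Proof of Theorem C

As in [HTW], we prescribe the intersection with a helicoid, impose signs at the crossings, and count solutions mod 2. Here we count closed surfaces. We compute the parity by untwisting the metric until an extra symmetry appears.

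### Admissible surfaces

Let $g_\kappa$ be the pullback of the product metric by $(p,t)\mapsto(R_{\kappa t}p,t)$. Then $H=\{y=0\}$ is minimal for every $g_\kappa$, being a helicoid or a vertical cylinder. The maps
$$\rho_Z=(-x,-y,z,t),\qquad \rho_X=(x,-y,z,-t),\qquad \sigma=(x,y,-z,t+\ell)$$
generate a group $G$ of isometries of every $g_\kappa$. In product coordinates, $\sigma$ is $[\mu R_{\kappa\ell},\ell]$.

The involution $\tau=(-x,y,-z,t)$ commutes with $G$ and is an isometry of $g_0$. Put $\hat G=\langle G,\tau\rangle=\Lambda\cup\Lambda\sigma$.

Let $L=H\cap\{x\sin(\pi t/\ell)=0\}$. It consists of two vertical lines and one great circle at each height $j\ell$. These meet at the *crossings* $(\pm e_3,j\ell)$.

Call a smooth, connected, properly embedded, $G$-invariant surface $\Sigma$ *admissible* if:

- **(A1)** $\chi(\Sigma/\sigma)=-2$;
- **(A2)** $\Sigma\cap H=L$, and the intersection is transverse away from the crossings;
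- **(A3)** near each crossing, $\Sigma$ is a graph $y=u(x,t)$ with $u_{xt}\ne0$, on which $xyz\sin(\pi t/\ell)\ge0$.

For a minimal surface, transversality and $u_{xt}\neq0$ follow from $\Sigma\cap H=L$, by (F3). The map $\tau$ preserves admissibility.

Orient an admissible surface by the normal pointing to the side that contains $H\cap\{x\sin(\pi t/\ell)>0\}$. Let $\varepsilon(\gamma)=\pm1$ be the factor by which $\gamma\in\hat G$ multiplies $x\sin(\pi t/\ell)$. It equals $-1$ on $\rho_Z,\rho_X,\sigma,\tau$. A symmetry $\gamma$ of $\Sigma$ exchanges its sides exactly when $\varepsilon(\gamma)=-1$. Since $\sigma$ also reverses the ambient orientation, $\Sigma/\sigma$ is orientable, of genus two. It therefore suffices to find an admissible $g_\kappa$-minimal surface.

Call a function $f$ *odd* if $f\circ\gamma=\varepsilon(\gamma)f$ for all $\gamma\in G$. The $G$-invariant surfaces near an admissible one are normal graphs of odd functions. Odd functions vanish on $L$, so these graphs contain $L$. Transversality and $u_{xt}\neq0$ then show that admissibility is a $C^2$-open condition.

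### Compactness

**Lemma 3.** *For $0\le\kappa\le\kappa_0$, the quotients $\Sigma/\sigma$ of admissible $g_\kappa$-minimal surfaces have area bounded in terms of $\kappa_0$ and $\ell$.*

*Proof.* The positive constants $c,C$ below depend only on $\kappa_0$ and $\ell$.

*Step 1: a differential inequality.* In product coordinates, $x=\langle p,a\rangle$ and $y=\langle p,b\rangle$, where $a=R_{\kappa t}e_1$ and $b=R_{\kappa t}e_2$. Write $N=n_1a+n_2b+n_3e_3+\nu\partial_t$, so that $xn_1+yn_2+zn_3=0$. The ambient gradient of $y$ is $Dy=b-yp-\kappa x\,\partial_t$. From (1),
$$\Delta y=-\bigl(1+\nu^2+\kappa^2(1-\nu^2)\bigr)y+2\kappa\nu n_1 .$$
Put $q=1+\kappa^2(1-z^2)$ and
$$\Phi=q\operatorname{div}(q^{-1}\nabla y)=\Delta y-\frac{2\kappa^2z}{q}\bigl(yz+n_3(n_2-\kappa x\nu)\bigr).$$
Both $\Phi$ and $|\nabla y|^2$ are smooth functions of $(\kappa,x,y,z,n_1,n_2,n_3,\nu)$, which ranges over a compact set. They have two properties.

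(i) *If $y\ge0$ and $\nabla y=0$, then $\Phi\le-y$.* Here $\Phi=\Delta y$. If $y<1$, then $N$ is parallel to $Dy$, so $\kappa n_1=y\nu$ and $\nu^2\le\kappa^2/(1+\kappa^2)$. Hence $\Delta y=-(1+\kappa^2)(1-\nu^2)y\le-y$. If $y=1$, use $2\kappa\nu n_1\le\nu^2+\kappa^2(1-\nu^2)$.

(ii) *If $y=0$, then $|\Phi|\le\kappa|\nabla y|^2$.* Indeed, here $q=1+\kappa^2x^2$ and
$$\Phi=\frac{2\kappa}{q}\,n_1(\nu+\kappa xn_2),\qquad |\nabla y|^2=q(n_1^2+n_3^2)+(\nu+\kappa xn_2)^2 .$$

Near the set $\{y=0,\nabla y=0\}$, expand $\Phi$ in the component $\xi$ of $N$ orthogonal to $Dy$. Note that $|\nabla y|=|Dy||\xi|$. The constant term is at most $-y$, by (i). The linear coefficient vanishes at $y=0$, by (ii), so it is $O(y)$. Thus $\Phi\le-y+Cy|\xi|+C|\xi|^2$ there. Elsewhere we use (i) and compactness. We obtain
$$\Phi\le-\tfrac12y+C|\nabla y|^2\qquad\text{whenever }y\ge0 .$$
For $\psi=1-e^{-(C+1)y}$ this gives
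$$\operatorname{div}(q^{-1}\nabla\psi)\le-c\,(\psi+|\nabla y|^2)\qquad\text{whenever } y\ge0.\tag{2}$$

*Step 2: integration.* Let $S=(\Sigma/\sigma)\cap\{y\ge0\}$. By the symmetry $\rho_Z$, it has half the total area. Its boundary is $L/\sigma$, of length $2\pi+2\ell$. Integrating (2) gives
$$\int_S(\psi+|\nabla y|^2)\le C.\tag{3}$$
If $\eta$ vanishes near $\partial S$, multiplying (2) by $\eta^2/\psi$ and integrating by parts gives
$$c\int_S\eta^2\le\int_S|\nabla\eta|^2.\tag{4}$$

*Step 3: the flat metric.* Since $t$ is harmonic, the metric $|\nabla t|^2g_\kappa$ on $\Sigma/\sigma$ is flat with cone points. By (F1), the cone angles sum to at most $8\pi$. Every point of a flat ball of radius $3$ is reached by a straight segment of length at most $3$ from the centre or from a cone point. Such balls therefore have bounded area.

Let $d$ be the flat distance to $L/\sigma$. The flat length of $L/\sigma$ is at most $2\pi+2\ell$, so $\{d\le2\}$ is covered by boundedly many of these balls and has bounded flat area.

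Apply (4) to $\eta=\min\{1,(d-1)_+\}$. The Dirichlet integral is conformally invariant, so the right side is bounded. Hence $S\cap\{d\ge2\}$ has bounded area, and so bounded flat area. Altogether, the flat area $\int_S|\nabla t|^2$ is bounded.

Finally, $dy$ and $dt$ are linearly independent along $H$, so $\psi+|\nabla y|^2+|\nabla t|^2\ge c$ on $S$. Together with (3), this bounds the area. ∎

**Lemma 4.** *The set $\mathcal K$ of pairs $(\kappa,\Sigma)$, with $0\le\kappa\le\kappa_0$ and $\Sigma$ admissible and $g_\kappa$-minimal, is compact in the smooth topology.*

*Proof.* We use White's compactness theorem [W2, Theorem 1.1]. Properly embedded minimal surfaces with locally bounded area and genus, in smoothly converging metrics, subconverge to a smooth embedded minimal surface. A two-sided component of the limit is stable unless the convergence to it is smooth with multiplicity one.

By Lemma 3 and (A1), this applies to any sequence $(\kappa_n,\Sigma_n)$ in $\mathcal K$. The limit component $\Sigma$ containing $L$ is unstable, by Lemma 1. Since the $\Sigma_n$ are periodic and connected, they are eventually graphs over $\Sigma$ converging smoothly to it. Thus (A1) holds, and so $\Sigma\ne H$.

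If $\Sigma$ met $H$ outside $L$, it would cross $H$ there by (F3), and so would $\Sigma_n$ for large $n$. Hence $\Sigma\cap H=L$. By (F3) again, the intersection is transverse away from the crossings, and $u_{xt}\neq0$ at them. The sign of $u_{xt}$ passes to the limit. ∎

### The symmetric solution

**Lemma 5.** *The only $\tau$-invariant admissible $g_0$-minimal surface is $\Sigma_6$. It has no nonzero odd Jacobi field $v$ with $v\circ\tau=-v$.*

*Proof.* *Step 1: uniqueness of the disc.* Let $D,D'$ be embedded minimal discs bounded by $\Gamma_6$, with interiors in the interior of $\Omega$. Consider the rotations of $S^2$ about the axis $e_2-e_3$. Their orbits are labelled by $(y-z,t)$. This map sends $\Gamma_6$ homeomorphically onto the boundary of $[-1,1]\times[0,\ell]$, and sends the interior of $\Omega$ into the open rectangle. On $\Omega$, the angular coordinate of the rotation takes values in $[0,\pi/2]$.

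Maximize the angular difference between points of $D$ and $D'$ on a common orbit. A positive maximum is attained at interior points. The corresponding rotation of $D'$ then meets $D$, while slightly larger rotations do not. By (F3) and unique continuation, the rotated disc equals $D$. This is impossible, since their boundaries differ.

By symmetry, all the differences vanish. Both discs project onto the rectangle, so $D=D'$, and this disc meets each orbit at most once.

*Step 2: $\Sigma_6$ is admissible and nondegenerate.* By Step 1, $D_6$ is invariant under $t\mapsto\ell-t$. Hence $\Sigma_6$ is $\hat G$-invariant. Its quotient by $\sigma$ has 4 faces, 12 edges and 6 vertices, which gives (A1). Conditions (A2) and (A3) follow from the construction and (F3).

By Step 1, the Jacobi field on $D_6$ induced by the rotations does not change sign. Along the open vertical edge over $e_3$, the Killing field is parallel to $e_1$. It is not tangent to $D_6$ there, by (A2). By the strong maximum principle and (F4), $D_6$ is strictly stable. A Jacobi field as in the statement vanishes on $\Gamma_6$, so it is zero.

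*Step 3: there is no other solution.* Let $\Sigma$ be as in the statement. It contains the axis of each half-turn in $\hat G$ with $\varepsilon=-1$. So it contains $L$, the lines $\{\pm e_2\}\times\mathbb R$, and the circles $\{z=0,\ t=j\ell\}$.

In $\Sigma/\sigma$ these form a graph with 6 vertices, 12 edges and 24 right-angled corners. The Euler characteristics of its faces sum to $-2+6=4$, so at least four faces are discs.

The boundary of a face repeats the pattern of one vertical edge followed by two horizontal edges. A disc lifts to $\Sigma$, so it has at least two vertical edges and at least six corners. Therefore there are exactly four faces, all hexagonal discs.

Let $D\subset\Sigma$ be the face containing the quadrant $x,t>0$ at $(e_3,0)$. By (A2) and (A3), $y>0$ inside $D$. This and (A3) at $(e_3,\ell)$ force $\partial D=\Gamma_6$. Since $\mathcal Ly=0$, (F4) applies to $\mathcal L$ on $D$ and gives $x,z>0$ inside. Also $0<t<\ell$ inside. By Step 1, $D=D_6$, and hence $\Sigma=\Sigma_6$. ∎

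### The count

We use a finite-dimensional form of the degree theory of [W1]. Suppose that there is no admissible $g_{\kappa_0}$-minimal surface, for some $\kappa_0>0$.

On odd functions, $J:C^{2,\alpha}\to C^{0,\alpha}$ is Fredholm of index zero. Every smooth odd function on $\Sigma$ extends to a smooth odd function on $S^2\times\mathbb R$. By Lemma 4, there is therefore a finite-dimensional space $E$ of smooth odd functions on $S^2\times\mathbb R$ such that
$$(v,f)\mapsto Jv-f|_\Sigma,\qquad f\in E,\tag{5}$$
is onto at every point of $\mathcal K$. Enlarge $E$ to be invariant under the action $f\mapsto-f\circ\tau$ of $\tau$.

Consider triples $(\kappa,\Sigma,f)$ with $\kappa\in[0,\kappa_0]$, $\Sigma$ admissible and $f\in E$, such that $\Sigma$ has $g_\kappa$-mean curvature $f|_\Sigma$. Let $\mathcal N$ consist of those triples at which the linearization of this equation in $(\Sigma,f)$ is onto.

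By openness of admissibility, the implicit function theorem and elliptic regularity, $\mathcal N$ is a smooth manifold of dimension $\dim E+1$. Its boundary lies over $\kappa=0$ and $\kappa=\kappa_0$.

The projection $\Pi:\mathcal N\to E$ has zero set $\mathcal K\times\{0\}$, which is compact and misses $\kappa=\kappa_0$. By cobordism invariance, the restriction $\Pi_0$ to $\mathcal N_0=\{\kappa=0\}$ has mod 2 degree zero at $0\in E$.

We now compute this degree by the pairing argument of Borsuk's theorem. The map $\Pi_0$ is $\tau$-equivariant. By Lemma 5, its only $\tau$-fixed zero is $\Sigma_6$. Let $T^\pm$ and $E^\pm$ be the eigenspaces of $\tau$ in $T_{\Sigma_6}\mathcal N_0$ and in $E$. The map (5) is equivariant and onto, and $J$ has index zero on each eigenspace. So $\dim T^\pm=\dim E^\pm$. By Lemma 5, $d\Pi_0:T^+\to E^+$ is injective, hence invertible.

Work in a chart at $\Sigma_6$ in which $\tau$ is linear. Add to $\Pi_0$ a small generic linear map $T^-\to E^-$, multiplied by an invariant cutoff. This makes $\Sigma_6$ a nondegenerate zero and does not change the map on the fixed set of $\tau$.

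The other zeros now form a compact set on which $\tau$ acts freely. A further small equivariant perturbation, supported away from the fixed set, makes them nondegenerate. They occur in pairs, so the total number of zeros is odd. This contradiction proves Theorem C. ∎

## 4. Proof of Theorem A(a) and (b)

**(a)** Necessity is a cutting argument, as in [MPT]. Lift $\Sigma$ to $S^2\times\mathbb R$ and let $c$ be a regular value of $t$. The part with $c\le t\le c+T$ is orientable by (F2), and it has equally many boundary circles at its two ends. Its Euler characteristic, which equals $\chi(\Sigma)$, is therefore even.

Slices give the sphere. By Section 2, it remains to treat $A=\mu R_\alpha$ with $\alpha\geq0$, and $\chi=-2g$ with $g$ odd. Take the surface of Section 3 with $\ell=T/g$.

If $\kappa=\alpha/T$, then $\sigma^g=[A,T]$ preserves the orientation of the surface. If $\kappa=(\alpha+\pi)/T$, then $\sigma^g\rho_Z=[A,T]$ reverses it. The two quotients are the orientable and the non-orientable surface with $\chi=-2g$. ∎

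**(b)** The slices $t=T/2$ and $t=0$ give $S^2$ and $\mathbb{RP}^2$. The cylinder $z=0$ gives the Klein bottle.

The surface $\Sigma_5$ is invariant under every $\iota_{j\ell}$. The map $\iota_0$ is the product of the half-turns about the edge $e_3e_1$ and the vertical edge over $e_2$. The map $\iota_\ell$ is the product of the half-turns about the top edge and both vertical edges. By (F2) and conjugation, $\iota_{j\ell}$ preserves the orientation of $\Sigma_5$ exactly when $j$ is even.

The quotient by $\langle\iota_0,\iota_\ell\rangle$ consists of four right-angled pentagons, so it has $\chi=-1$. For $k\ge1$, the quotient by $\langle\iota_\ell,\iota_{(k+1)\ell}\rangle$ is thus non-orientable with $\chi=-k$. The quotient by $\langle\iota_0,\iota_{2k\ell}\rangle$ is orientable with $\chi=-2k$. Taking $\ell=T/k$ or $\ell=T/(2k)$ realizes every surface with $\chi<0$ in $C(T)$.

Now let $\Sigma\subset C(T)$ be embedded and minimal with $\chi=0$. By (F1), $t$ has no critical points on its preimage. By Lemma 1, the preimage is a single annulus. The map $\iota_0$ acts freely on the level circle $t=0$, so it preserves the direction of that circle. It also reverses $t$. Hence it reverses the orientation of the annulus, and $\Sigma$ is not a torus. ∎

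## 5. Proof of Theorem A(c)

By (F1), the only embedded examples with $\chi>0$ are slices, which are projective planes. Even $\chi\le0$ was treated in Section 2.

### The obstruction

Suppose $\Sigma\subset P(A,T)$ is embedded and minimal with $\chi=-k$, where $k\geq1$ is odd. We claim that no regular level $t=c$ of its preimage in $S^2\times\mathbb R$ is a single circle.

Otherwise, the part $S$ between heights $c$ and $c+T$ has two boundary circles. It is connected, because by the maximum principle each component reaches both. The map $-I$ acts freely on each circle and preserves $t$, so it preserves the orientation of $S$. Then $S/\{\pm I\}$ is orientable with two boundary circles, and $\chi(\Sigma)$ is even. This proves the claim.

By (F1), $t$ has at most $k$ critical values mod $T$. So some open interval of length at least $T/k$ contains none. Over this interval the preimage consists of at least two annuli. Lemma 1 gives $T/k\le\pi$.

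### Existence

**Proposition 6.** *If $h>0$ and $h^2+\beta^2/2<1$, there is a connected properly embedded minimal surface invariant under $\mu$, $R_\pi$ and $[R_{\beta+\pi/2},h]$, on which $t$ has exactly two critical points per period, both simple.*

Given $A=R_\alpha$ and $k>\sqrt{T^2+\pi^2/8}$, put $h=T/k$. Choose $|\beta|\le\pi/(2k)$ with $k(\beta+\pi/2)\equiv\alpha \pmod\pi$. The proposition applies, and its surface is invariant under $-I$ and $[A,T]$. The quotient in $P(A,T)$ has $k$ simple saddles, so $\chi=-k$. Thus the proposition completes the proof of (c).

*Proof of Proposition 6.* Let $\theta$ be the longitude, let $\vartheta=\theta-\beta t/h$, and put
$$V=\{|\vartheta|\le\pi/4,\ |t|\le h/2\}.$$
This cell lies in $\{x\ge0\}$ and is invariant under $K=\langle\mu,\rho_X\rangle$, where $\rho_X=(x,-y,z,-t)$. Its top and bottom are lunes of area $\pi$. Its two side faces form an annulus of area
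$$2\int_0^\pi\sqrt{h^2+\beta^2\sin^2\phi}\,d\phi\le2\pi\sqrt{h^2+\beta^2/2}<2\pi.\tag{6}$$

*Step 1: a minimal annulus.* Minimize energy among $K$-equivariant maps of cylinders of arbitrary modulus that monotonically parametrize the boundaries of the two lunes. Take the action on the cylinder and the boundary orientations from the annulus in (6). The infimum is less than $2\pi$.

A disc spanning the boundary of a lune has area at least $\pi$, because its projection to $S^2$ covers the lune or its complement. So along a minimizing sequence, the images of essential closed curves have length bounded below. This is Courant's cohesion condition. It bounds the modulus above and, with the Courant–Lebesgue lemma, makes the boundary values equicontinuous. The modulus is bounded below because the boundary curves are disjoint.

The direct method [M] now gives a minimizer. Replacing $x$ by $|x|$, we may assume $x\ge0$. Averaging variations over $K$ shows that the minimizer is weakly harmonic and conformal. It is therefore smooth inside and continuous up to the boundary [He, Q].

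Lemma 2 applies, with four hinges. We obtain an immersed annulus $D$, on which the corners are the only critical points of $t$.

Inside $D$ we have $x>0$ and $|t|<h/2$, by (1). At each corner, $D$ is a horizontal right-angled sector, so all boundary limits of $\vartheta$ lie in $[-\pi/4,\pi/4]$. The level sets of $\vartheta$ are minimal. By the maximum principle, the interior of $D$ lies in the interior of $V$.

*Step 2: embeddedness.* We adapt Shiffman's convexity argument [Sh], using the sinh-Gordon equation as in [Ha]. Let $\zeta=s+it$ be a local conformal coordinate, with $s$ increasing in the direction that keeps the lunes on the left. By conformality,
$$p_s=\cosh w\;e,\qquad p_t=\sinh w\;e^\perp$$
for a function $w$ and a positive orthonormal frame $(e,e^\perp)$ of $S^2$. The induced metric is $\cosh^2w\,|d\zeta|^2$, and $\nu^2=\tanh^2w$.

Harmonicity and $p_{st}=p_{ts}$ give $\langle de,e^\perp\rangle=-w_t\,ds+w_s\,dt$. So the level curves have geodesic curvature $-w_t/\cosh w$ in $S^2$, and
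$$w_{ss}+w_{tt}+\sinh w\cosh w=0 .$$
Differentiating gives $\mathcal Lw_t=0$. Also $w_t=0$ on the open edges.

At a corner $\zeta_0$, write $\zeta-\zeta_0=\xi^2$, where $\xi$ is a regular coordinate on the reflected surface. The metric is $\lambda^2|d\xi|^2$, with $\lambda$ smooth, positive and, by the half-turn symmetries, even. Since $\cosh w=\lambda/(2|\xi|)$,
$$|w|=-\tfrac12\log|\zeta-\zeta_0|+(\text{a smooth even function of }\xi).$$
The last term has bounded $\zeta$-gradient. Near the bottom corners $p_t$ points into the lune along the edges, so $w>0$. Near the top corners, similarly, $w<0$. At all four corners, therefore,
$$-w_t=\frac{|t-t_0|}{2|\zeta-\zeta_0|^2}+O(1).$$
So $-w_t$ is bounded below and not identically zero. Applying (F4), with the positive solution $x$, and then the strong maximum principle, we get $-w_t>0$ inside $D$.

Central projection of the hemisphere $x>0$ now turns the level curves into closed plane curves with nonvanishing curvature. Near the bottom they are embedded, because the immersion is injective on the bottom boundary curve and hence near it. All the level curves thus have rotation index $\pm1$, so they are convex and embedded. Hence $D$ is embedded.

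*Step 3: reflection.* In the coordinates $(\vartheta,t)$, the maps $\mu$ and $\rho_X$ act as $\mathrm{id}$ and $-\mathrm{id}$. The maps $R_\pi$ and $[R_{\beta+\pi/2},h]$ act as translations by $(\pi,0)$ and $(\pi/2,h)$.

The group they generate contains the half-turns about the edges of $D$. It moves $V$ to the black cells of a checkerboard, with stabilizer $K$. Two black cells meet along each edge of $D$ and four at each corner. The orbit of $D$ is therefore a connected properly embedded minimal surface. Its saddles are the two poles at each height in $h/2+h\mathbb Z$. ∎

## 6. Proof of Theorem B

Surfaces with even $\chi$ embed by [MPT], and $\mathbb{RP}^2$ is excluded by (F1). It remains to realize $\chi=-n$ for odd $n\geq1$. Put $h=\pi r$, and let $m_\theta$ be the meridian of longitude $\theta$.

**The case $n\ge3$.** Let $a\in m_0$ be at distance $\pi/n$ from $e_3$. Consider the Jordan pentagon
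$$(a,0)\xrightarrow{\,m_0\,}(e_3,0)\xrightarrow{\,m_{\pi/2}\,}(-e_3,0)\to(-e_3,h)\xrightarrow{\,m_0\,}(a,h)\to(a,0).$$
It has exactly one hinge. By Morrey [M] it bounds a conformal harmonic disc, to which Lemma 2 applies.

In $S^2\times S^1(r)$ we have $2h-t=-t$. The half-turns about the two vertical edges generate a dihedral group of order $2n$. Both edges over $m_0$ give the half-turn $(x,-y,z,-t)$, which commutes with this dihedral group. The remaining half-turn is the product of that one with $R_\pi$. So the five half-turns generate a group of order $4n$.

Gluing $4n$ copies of the disc accordingly gives a closed connected minimally immersed surface with
$$\chi=4n\left(1-\tfrac52+\tfrac54\right)=-n .$$

**The case $n=1$, $r\le2/5$.** Use the pentagon
$$(-e_3,0)\xrightarrow{\,m_0\,}(e_3,0)\xrightarrow{\,m_{\pi/2}\,}(-e_3,0)\to(-e_3,h)\xrightarrow{\,m_\pi\text{, then }m_0\,}(-e_3,h)\to(-e_3,0).$$
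Its top edge is a full great circle, and it has one hinge. Its two vertical edges coincide, and it has no other self-intersections.

Take the vertical strip $m_0\times[0,h]$ and the helicoidal strip from $m_{\pi/2}\times\{0\}$ to $m_\pi\times\{h\}$. Glued along $\{e_3\}\times[0,h]$, they form a disc spanning the pentagon. Since $h\le2\pi/5$, its area is at most
$$\pi h+\pi\sqrt{h^2+\pi^2/8}<3\pi.$$

Let $\gamma$ parametrize the pentagon. Minimize energy among discs with boundary values $\gamma\circ\varphi$, where $\varphi:S^1\to S^1$ is monotone of degree one and fixes three given points.

Suppose the maps $\varphi$ of a minimizing sequence are not equicontinuous. The Courant–Lebesgue lemma then gives crosscuts whose images have length tending to zero. Their endpoint parameters subconverge to distinct points of $S^1$ with the same image under $\gamma$. These points must lie on the two vertical edges.

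Each crosscut therefore splits the disc into two pieces. Up to a short arc, their boundaries project to the boundary of a lune of area $\pi$ and to a great circle. The total area is then at least $\pi+2\pi-o(1)$, a contradiction.

So the boundary values are equicontinuous, and the direct method [M] gives a conformal harmonic disc. Lemma 2 applies to it. The half-turns about its edges generate a group of order $4$ in $S^2\times S^1(r)$. Four copies form a closed minimally immersed surface with $\chi=-1$, which is $N_3$. ∎
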